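\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\BB}{{\mathfrak B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\g}{{\gamma}}
\newcommand{\la}{{\lambda}}
\newcommand{\iy}{{\infty}}

\begin{document}

\title[Sharp Constants on the Cube and Ball]
{Sharp Constants in Weighted Polynomial Inequalities on the Cube and Ball.
A Short Proof of Ganzburg's Limit Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ganzburg's theorems on the asymptotics of
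sharp weighted Nikolskii constants for polynomials on the
$m$-dimensional cube and ball. The proof covers the full range of
parameters and also estimates the remainder.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
\noindent
Ganzburg \cite{G6} showed that the sharp Nikolskii constants for
polynomials on a cube or a ball with Gegenbauer-type weights converge,
after normalization, to sharp constants for entire functions of
exponential type. In this paper we derive his theorems from two explicit
maps, one from polynomials to entire functions and one in the opposite
direction. Each map keeps the value at the origin and does not increase
the weighted norm.

\medskip\noindent
\textbf{Notation.}
We mostly keep the notation of \cite{G6}. Thus $Q^m:=[-1,1]^m$, while
$\BB^m$ and $S^{m-1}$ are the closed unit ball and the unit sphere of
$\R^m$. We write $\one:=(1,\ldots,1)$ and
$\sin t:=(\sin t_1,\ldots,\sin t_m)$.

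The letter $V$ always stands for a compact convex body in $\R^m$,
$m\ge1$, with the \emph{$\Pi$-condition}: if $t\in V$ and
$|s_j|\le|t_j|$ for all $j$, then $s\in V$. We fix $\g=\g(V)>0$ with
$Q^m\subseteq\g V$. The complex linear span of the monomials $x^k$,
$k\in aV\cap\Z^m_+$, is denoted by $\PP_{aV}$. The polynomials of total
degree at most $n$ in $m$ variables form the space $\PP_{n,m}$, and
$\PP_n:=\PP_{n,1}$.

For $z\in\CC^m$ put $\|z\|_V^*:=\max_{t\in V}|\sum_jt_jz_j|$. The class
$B_V$ consists of the entire functions $f$ such that
$f(z)=O(\exp((1+\varepsilon)\|z\|_V^*))$ on $\CC^m$ for each
$\varepsilon>0$. We abbreviate $B_{[-1,1]}$ to $B_1$ and write $B_{1,e}$
for its subclass of even functions.

For a weight $W$ on $\Omega\subseteq\R^m$ and $p\in(0,\iy)$, the space
$L_{p,W}(\Omega)$ has the quasinorm
$\|F\|_{p,W}:=(\int_\Omega|F|^pW\,dx)^{1/p}$. The index $W$ is omitted
if $W=1$.

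\medskip\noindent
\textbf{Inequalities of Different Metrics.}
For a space $B\subseteq L_{p,W}(\Omega)$ of continuous functions, the
sharp constants at a point $y\in\Omega$ and on the whole of $\Omega$ are
\[
\NN_y(B,L_{p,W}(\Omega)):=\sup_{F\in B\setminus\{0\}}
\frac{|F(y)|}{\|F\|_{p,W}},\qquad
\NN(B,L_{p,W}(\Omega)):=\sup_{y\in\Omega}\NN_y(B,L_{p,W}(\Omega)).
\]
For a class $B$ of entire functions on $\CC^m$ we set
\[
\EE_p(B,w):=\NN_0\left(B\cap L_{p,w}(\R^m),L_{p,w}(\R^m)\right).
\]
A nonzero function at which this supremum is attained is called
\emph{extremal}.

Levin and Lubinsky \cite{LL} proved that the nonweighted constant for
trigonometric polynomials of degree $n$ is asymptotic to
$n^{1/p}\EE_p(B_1,1)$. Ganzburg obtained such limit relations for the
$m$-dimensional torus \cite{G1}, for an interval with the Gegenbauer
weight \cite{G2}, for the nonweighted constant $\NN_0$ on the cube
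\cite{G5}, and finally for the weighted cube and ball \cite{G6}.

In one variable more is known. Using the Fej\'er kernel, Gorbachev and
Martyanov \cite{GM18} placed the trigonometric constant between
$n^{1/p}\EE_p(B_1,1)$ and $(n+\lceil1/p\rceil)^{1/p}\EE_p(B_1,1)$. In
\cite{GM20} they found bounds of the same kind for the Gegenbauer weight
and $p\ge1$; see also Gorbachev's survey \cite{Go21}. This is the
earlier work closest to ours in method.

\medskip\noindent
\textbf{Main Results and Remarks.}
The following statements are the three limit theorems of \cite{G6}, with
estimates of the remainder added. The principal one concerns the cube.

\begin{theorem}\label{T1}
Let $p\in[1,\iy)$ and $\la_j\ge0$, $1\le j\le m$. Put
\[
U(x):=\prod_{j=1}^m(1-x_j^2)^{\la_j-1/2},\qquad
w(t):=\prod_{j=1}^m|t_j|^{2\la_j},\qquad d:=m+2\sum_{j=1}^m\la_j.
\]
Then $\EE_p(B_V,w)$ has an extremal function, and as $a\to\iy$,
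\begin{equation}\label{E1.1}
a^{-d/p}\NN\left(\PP_{aV},L_{p,U}(Q^m)\right)
=2^{m/p}\EE_p(B_V,w)+O(1/a).
\end{equation}
\end{theorem}

\noindent
As in \cite{G6}, it is deduced from a result on the constant at the
center of the cube, which is valid for every $p>0$.

\begin{theorem}\label{T2}
Let $p\in(0,\iy)$ and $\al_j\ge0$, $\be_j\ge-1/2$, $1\le j\le m$. Put
\[
w(t):=\prod_{j=1}^m|t_j|^{\al_j},\qquad
W(x):=w(x)\prod_{j=1}^m(1-x_j^2)^{\be_j},\qquad d:=m+\sum_{j=1}^m\al_j,
\]
and let $r$ be an integer with $rp\ge\max\{\al_j+2,\,2\be_j+1\}$ for all
$j$. Then $E:=\EE_p(B_V,w)$ is finite and positive, it has an extremal
function, and for $a>2\g$,
\begin{equation}\label{E1.2}
(a-2\g)^{d/p}E\le\NN_0\left(\PP_{aV},L_{p,W}(Q^m)\right)
\le(a+2r\g)^{d/p}E.
\end{equation}
In particular, $a^{-d/p}\NN_0(\PP_{aV},L_{p,W}(Q^m))\to E$ as $a\to\iy$.
\end{theorem}

\noindent
The last theorem deals with the ball.

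\begin{theorem}\label{T3}
Let $p\in[1,\iy)$ and $\la\ge0$. Put $U(x):=(1-|x|^2)^{\la-1/2}$,
$d:=m+2\la$, and
\[
A_1:=\left(\frac{2\Gamma(d/2)}{\pi^{(m-1)/2}\Gamma(\la+1/2)}\right)^{1/p},
\qquad
A_2:=\left(\frac{2\pi^{1/2}\Gamma(d/2)}{\Gamma(m/2)\Gamma(\la+1/2)}\right)^{1/p}.
\]
Then
\begin{gather}
n^{-d/p}\NN\left(\PP_{n,m},L_{p,U}(\BB^m)\right)
=A_1\EE_p\left(B_{1,e},|u|^{d-1}\right)+O(1/n),\quad n\to\iy,\label{E1.3}\\
A_1\EE_p\left(B_{1,e},|u|^{d-1}\right)
=A_2\EE_p\left(B_{\BB^m},|t|^{2\la}\right),\label{E1.4}
\end{gather}
and both constants $\EE_p$ in \eqref{E1.4} have extremal functions.
\end{theorem}

\begin{remark}\label{R1}
The proof for the cube in \cite{G6} uses exponentially accurate
approximation of entire functions by polynomials from $\PP_{aV}$, a
preliminary weighted inequality for polynomials, Kacnelson's theorem on
relatively dense sets, and iterated limits in several auxiliary
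parameters. The reductions to the boundary rest on product formulae and
quoted norm estimates for three families of generalized translations.
The ball requires, in addition, invariance theorems and the univariate
limit theorem of \cite{G2}.

None of these results is used here. Apart from textbook analysis, the
proofs quote only three classical nonweighted properties of $B_V$, which
are stated in Section \ref{S3}. Inequalities \eqref{E1.2} are proved for
each fixed $a$, and compactness serves only to produce an extremal
function.
\end{remark}

\begin{remark}\label{R2}
The following ideas are borrowed. Multiplying by a power of the Fej\'er
kernel in one direction and periodizing in the other is the univariate
scheme of Gorbachev and Martyanov \cite{GM18,GM20}. A multiplier with an
extra power of the cosine, and univariate inequalities close to
\eqref{E3.3}, occur in Gorbachev's paper \cite{Go26} on best
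approximation. Periodization with the Fej\'er kernel goes back to
Levitan and H\"ormander; its multivariate form, with the nonweighted
estimate for all $p>0$, is in \cite[Sect.~3]{G1}. Arestov and Deikalova
reduced Nikolskii's problem to zonal polynomials on the sphere
\cite{AD13} and, by generalized translation, to an endpoint of an
interval \cite{AD15}. Lifting the ball to a higher dimension is a
standard device (cf.\ \cite{X}). The substitution in Section \ref{S4}
and identity \eqref{E5.1} come from \cite{G6}.

Our contribution is to run the Fej\'er kernel scheme on the fibres of
the map $t\mapsto\sin t$, which handles all $m,V,p,\al_j,\be_j$ at once,
and to obtain all the boundary reductions from one elementary lemma.
\end{remark}

That lemma is proved in Section \ref{S2}. Sections \ref{S3}, \ref{S4},
and \ref{S5} contain the proofs of Theorems \ref{T2}, \ref{T1}, and
\ref{T3}, respectively.

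\section{Rotations and an Averaging Operator}\label{S2}
\noindent
For $b>-1$ let $\mu_l^b$ be the probability measure on $\BB^l$ with
density proportional to $(1-|x|^2)^b$. Let $\mu_l^{-1}$ be its weak limit
as $b\to-1$, that is, the uniform probability measure on $S^{l-1}$. All
these measures are invariant under orthogonal maps. For $k,l\ge1$,
$b\ge-1$, and continuous $F$,
\begin{equation}\label{E2.1}
\int F\,d\mu_{k+l}^b
=\iint F\left(u,\sqrt{1-|u|^2}\,s\right)d\mu_l^b(s)\,d\mu_k^{b+l/2}(u).
\end{equation}
Indeed, if $v=\sqrt{1-|u|^2}\,s$, then
$1-|u|^2-|v|^2=(1-|u|^2)(1-|s|^2)$ and $dv=(1-|u|^2)^{l/2}ds$. This gives
\eqref{E2.1} for $b>-1$, and the case $b=-1$ is the limiting one.

\begin{lemma}\label{L2.1}
Let $p\in[1,\iy)$, $\la\ge0$, and $y\in\BB^m$. There is a linear operator
$T_y$ that maps $\PP_{n,m}$ into $\PP_n$ for every $n$ and satisfies
\[
T_yP(1)=P(y),\qquad
\int|T_yP|^p\,d\mu_1^{\la-1+m/2}\le\int|P|^p\,d\mu_m^{\la-1/2}.
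\]
\end{lemma}

\begin{proof}
Regard $P$ as a polynomial on $\R^{m+1}$ that does not depend on the last
variable. Choose an orthogonal map $\rho$ of $\R^{m+1}$ that takes
$(1,0,\ldots,0)$ to $(y,\sqrt{1-|y|^2})$, and set
\[
T_yP(u):=\int(P\circ\rho)\left(u,\sqrt{1-u^2}\,s\right)d\mu_m^{\la-1}(s),
\qquad u\in[-1,1].
\]
Then $T_yP(1)=P(y)$. Monomials of odd total degree in $s$ have zero
integral, so only even powers of $\sqrt{1-u^2}$ remain, and
$T_yP\in\PP_n$ for $P\in\PP_{n,m}$. Finally,
\[
\int|T_yP|^p\,d\mu_1^{\la-1+m/2}
\le\int|P\circ\rho|^p\,d\mu_{m+1}^{\la-1}
=\int|P|^p\,d\mu_{m+1}^{\la-1}
=\int|P|^p\,d\mu_m^{\la-1/2}.
\]
The first step is Jensen's inequality combined with \eqref{E2.1} for
$(k,l)=(1,m)$, and the last one is \eqref{E2.1} for $(k,l)=(m,1)$.
\end{proof}

\section{The Center of the Cube $Q^m$. Proof of Theorem \ref{T2}}\label{S3}
\noindent
In this section $p,w,W,d$, and $r$ are as in Theorem \ref{T2}. We use the
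following classical properties of a function $f\in B_V$.
\begin{itemize}
\item[(a)] If $f\in L_p(\R^m)$, then $\sup_{\R^m}|f|\le C(p,V)\|f\|_p$
(Nikolskii's inequality, see \cite[Theorem 5]{NW}).
\item[(b)] $|f(x+iy)|\le\exp(\|y\|_V^*)\sup_{\R^m}|f|$ for $x,y\in\R^m$
(the Phragm\'en--Lindel\"of estimate, see \cite[Eq.~(4.13)]{NW}).
\item[(c)] If $f\in L_1(\R^m)\cap L_2(\R^m)$, then
$\int_{\R^m}f(t)e^{-i(\xi,t)}dt=0$ for $\xi\in\R^m\setminus V$
(the Paley--Wiener theorem, see \cite[Theorem 3.4.9]{SW}).
\end{itemize}
The product of functions from $B_{aV}$ and $B_{bV}$ lies in $B_{(a+b)V}$.
Also, both $\prod_j\sin z_j$ and
\[
h(z):=\prod_{j=1}^m\frac{\sin z_j}{z_j}
\]
lie in $B_{\g V}$, since at $z=x+iy$ their moduli are at most
$\exp(\sum_j|y_j|)\le\exp(\g\|z\|_V^*)$.

\begin{lemma}\label{L3.1}
There is a constant $C$ such that for all $f\in B_V\cap L_{p,w}(\R^m)$,
\[
|f(x+iy)|\le C\|f\|_{p,w}\exp(\|y\|_V^*),\qquad x,y\in\R^m.
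\]
\end{lemma}

\begin{proof}
The function $g(z):=f(z)\prod_j\sin^rz_j$ lies in $B_{(1+r\g)V}$, and
$\|g\|_p\le\|f\|_{p,w}$ because
$|\sin u|^{rp}\le|\sin u|^{\al_j}\le|u|^{\al_j}$ for real $u$. Since
$|\sin(u+i)|\ge\sinh1>1$, properties (a) and (b) give
\[
|f(x+i\one)|\le|g(x+i\one)|\le C'\|f\|_{p,w},\qquad x\in\R^m,
\]
with $C'$ independent of $f$ and $x$. Now apply (b) to
$f(\cdot+i\one)\in B_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The map $t\mapsto\sin t$ takes each cube $\pi l+(-\pi/2,\pi/2)^m$,
$l\in\Z^m$, diffeomorphically onto $(-1,1)^m$. Changing variables in each
of these cubes, we get for measurable $G\ge0$
\begin{equation}\label{E3.1}
\int_{\R^m}G(t)\,\omega(t)\,dt
=\int_{Q^m}\Big(\sum_{\sin t=x}G(t)\Big)W(x)\,dx,
\end{equation}
where $\omega(t):=\prod_j|\sin t_j|^{\al_j}|\cos t_j|^{2\be_j+1}$. For
$|\theta|<\pi/2$ the roots of $\sin u=\sin\theta$ are
$(-1)^l(\theta+\pi l)$, $l\in\Z$. So the expansion
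$\sum_{l\in\Z}(\theta+\pi l)^{-2}=\sin^{-2}\theta$, used in each
variable, yields
\begin{equation}\label{E3.2}
\sum_{\sin t=x}h^2(t)=1,\qquad x\in(-1,1)^m.
\end{equation}
Furthermore,
\begin{equation}\label{E3.3}
\omega(t)\le w(t),\qquad |h(2t)|^{rp}\,w(t)\le h^2(t)\,\omega(t),
\qquad t\in\R^m.
\end{equation}
The first inequality holds since $\al_j\ge0$ and $2\be_j+1\ge0$. The
second one follows, factor by factor, from the choice of $r$:
\[
\left|\frac{\sin u}{u}\cos u\right|^{rp}|u|^{\al_j}
\le\left|\frac{\sin u}{u}\right|^{\al_j+2}|\cos u|^{2\be_j+1}|u|^{\al_j}
=\left(\frac{\sin u}{u}\right)^2|\sin u|^{\al_j}|\cos u|^{2\be_j+1}.
\]
Note also that the dilation $f\mapsto f(b\,\cdot)$ gives
\begin{equation}\label{E3.4}
\EE_p(B_{bV},w)=b^{d/p}E,\qquad b>0.
\end{equation}

\smallskip\noindent
\textbf{Step 1. From polynomials to entire functions.}
Given $P\in\PP_{aV}$, set
\[
f(t):=h^r(2t)\,P(\sin t).
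\]
For $k\in aV\cap\Z^m_+$ and $z=x+iy$, the $\Pi$-condition gives
$|(\sin z)^k|\le\exp(\sum_jk_j|y_j|)\le\exp(a\|z\|_V^*)$. Hence
$f\in B_{(a+2r\g)V}$. Moreover, $f(0)=P(0)$, and by \eqref{E3.3},
\eqref{E3.1}, and \eqref{E3.2},
\[
\|f\|_{p,w}^p\le\int_{\R^m}|P(\sin t)|^p\,h^2(t)\,\omega(t)\,dt
=\|P\|_{p,W}^p.
\]
In view of \eqref{E3.4}, this is the right inequality in \eqref{E1.2}.
The choice $P=1$ shows that $E>0$.

\smallskip\noindent
\textbf{Step 2. From entire functions to polynomials.}
Let $f\in B_{(a-2\g)V}\cap L_{p,w}(\R^m)$. By Lemma \ref{L3.1} for the
body $(a-2\g)V$, the function $f$ is bounded on $\R^m$. Set
\[
P(x):=\sum_{\sin t=x}h^2(t)f(t),\qquad x\in(-1,1)^m.
\]
Then $P(0)=f(0)$, since $h$ vanishes on $\pi\Z^m\setminus\{0\}$. By
\eqref{E3.2},
\[
|P(x)|^p\le\sup_{\sin t=x}|f(t)|^p\le\sum_{\sin t=x}|f(t)|^p,
\]
so \eqref{E3.1} and \eqref{E3.3} give
$\|P\|_{p,W}\le\|f\|_{p,\omega}\le\|f\|_{p,w}$. The left inequality in
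\eqref{E1.2} will therefore follow from \eqref{E3.4} once we show that
$P\in\PP_{aV}$.

The function $F:=h^2f$ lies in $B_{aV}\cap L_1(\R^m)\cap L_2(\R^m)$. The
series $\sum_{l\in\Z^m}F(\theta+2\pi l)$ converges absolutely and locally
uniformly on $\R^m$. Its sum has the Fourier coefficients
$c_k=(2\pi)^{-m}\int_{\R^m}F(t)e^{-i(k,t)}dt$, so by (c) it equals
$\sum_{k\in aV\cap\Z^m}c_ke^{i(k,\theta)}$ everywhere. Now let
$\theta_j=\arcsin x_j$. Modulo $2\pi\Z^m$, the solutions of $\sin t=x$
are the $2^m$ points with $t_j\in\{\theta_j,\pi-\theta_j\}$. Thus
\begin{align*}
P(x)&=\sum_{k\in aV\cap\Z^m}c_k\prod_{j=1}^m
\left(e^{ik_j\theta_j}+e^{ik_j(\pi-\theta_j)}\right)\\
&=\sum_{k\in aV\cap\Z^m}c_k\prod_{j=1}^m2\,i^{k_j}\cos(k_j\arccos x_j).
\end{align*}
Here $\cos(k_j\arccos x_j)$ is the Chebyshev polynomial of degree
$|k_j|$, and so $P\in\PP_{aV}$ by the $\Pi$-condition.

\smallskip\noindent
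\textbf{Step 3. An extremal function.}
Lemma \ref{L3.1} shows that $E<\iy$. Take $f_n\in B_V$ with
$\|f_n\|_{p,w}=1$ and $|f_n(0)|\to E$. By the same lemma,
$|f_n(z)|\le C\exp(\|z\|_V^*)$ on $\CC^m$. Montel's theorem provides a
subsequence that converges locally uniformly to an entire function $f_0$
with the same bound. Then $f_0\in B_V$, $|f_0(0)|=E>0$, and
$\|f_0\|_{p,w}\le1$ by Fatou's lemma. Hence $f_0$ is extremal.
\end{proof}

\section{The Whole Cube $Q^m$. Proof of Theorem \ref{T1}}\label{S4}
\noindent
Let $P\in\PP_{aV}$ and $y\in Q^m$. For $j=1,\ldots,m$ in turn, apply in
the $j$th variable the univariate operator $T_{y_j}$ of Lemma \ref{L2.1}
with $\la=\la_j$. These operators do not raise degrees, so by the
$\Pi$-condition the resulting polynomial $R$ lies in $\PP_{aV}$. It
satisfies $R(\one)=P(y)$ and, by Fubini's theorem,
$\|R\|_{p,U}\le\|P\|_{p,U}$. Therefore,
\begin{equation}\label{E4.1}
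\NN\left(\PP_{aV},L_{p,U}(Q^m)\right)
=\NN_{\one}\left(\PP_{aV},L_{p,U}(Q^m)\right).
\end{equation}

Next, let $W$ be the weight of Theorem \ref{T2} with $\al_j=2\la_j$ and
$\be_j=\la_j-1/2$; then $w$ and $d$ have the same meaning in both
theorems. By the $\Pi$-condition, the formula
\[
S(t):=R(1-2t_1^2,\ldots,1-2t_m^2)
\]
maps $\PP_{aV}$ onto the set of those $S\in\PP_{2aV}$ that are even in
each variable. We have $S(0)=R(\one)$, and the substitution
$x_j=1-2t_j^2$, for which $1-x_j^2=4t_j^2(1-t_j^2)$, gives
$\|R\|_{p,U}^p=2^{d-m}\|S\|_{p,W}^p$. The evenness of $S$ is no
restriction: averaging over the $2^m$ changes of sign preserves
$\PP_{2aV}$ and the value at $0$, and it does not increase the norm since
$p\ge1$. So \eqref{E4.1} becomes
\[
\NN\left(\PP_{aV},L_{p,U}(Q^m)\right)
=2^{(m-d)/p}\NN_0\left(\PP_{2aV},L_{p,W}(Q^m)\right).
\]
Theorem \ref{T2} now supplies an extremal function for $E=\EE_p(B_V,w)$
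and the bounds
\[
2^{m/p}(a-\g)^{d/p}E\le\NN\left(\PP_{aV},L_{p,U}(Q^m)\right)
\le2^{m/p}(a+r\g)^{d/p}E,\qquad a>\g,
\]
which imply \eqref{E1.1}.\hfill$\Box$

\section{The Ball $\BB^m$. Proof of Theorem \ref{T3}}\label{S5}
\noindent
\textbf{Step 1. Polynomials.}
Consider the constants $\NN$ for $\PP_{n,m}$ and for $\PP_n$, taken with
respect to the probability measures $\mu_m^{\la-1/2}$ and
$\mu_1^{d/2-1}$. By Lemma \ref{L2.1}, the first does not exceed the
second. Polynomials that depend only on $x_1$ give the opposite
inequality, because $\mu_1^{d/2-1}$ is the projection of
$\mu_m^{\la-1/2}$ onto the $x_1$-axis (for $m>1$, use \eqref{E2.1} with
$(k,l)=(1,m-1)$). The formula
$\int_{\BB^l}(1-|x|^2)^bdx=\pi^{l/2}\Gamma(b+1)/\Gamma(b+1+l/2)$ shows
that
\[
\int_{-1}^1(1-u^2)^{d/2-1}du=\frac{A_1^p}{2}\int_{\BB^m}U(x)\,dx.
\]
Returning to the weights, we conclude that
\begin{equation}\label{E5.1}
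\NN\left(\PP_{n,m},L_{p,U}(\BB^m)\right)
=2^{-1/p}A_1\,\NN\left(\PP_n,L_{p,(1-u^2)^{d/2-1}}([-1,1])\right).
\end{equation}
Apply the univariate case of Theorem \ref{T1} with $V=[-1,1]$ and
$\la_1=(d-1)/2$. The right-hand side of \eqref{E5.1} equals
$n^{d/p}(A_1E_1+O(1/n))$, where $E_1:=\EE_p(B_1,|u|^{d-1})$, and $E_1$
has an extremal function $g_0$. Since $p\ge1$, the even part of $g_0$ is
extremal too, and we take $g_0$ to be even. Thus
$E_1=\EE_p(B_{1,e},|u|^{d-1})$, and \eqref{E1.3} follows.

\smallskip\noindent
\textbf{Step 2. Entire functions.}
Let $f\in B_{\BB^m}$. For each $s\in S^{m-1}$ the function
$u\mapsto f(us)$ lies in $B_1$, and so in polar coordinates
\begin{equation}\label{E5.2}
\int_{\R^m}|f(t)|^p|t|^{2\la}dt
=\frac12\int_{S^{m-1}}\int_{\R}|f(us)|^p|u|^{d-1}du\,ds
\ge\frac{\pi^{m/2}}{\Gamma(m/2)}\,\frac{|f(0)|^p}{E_1^p}.
\end{equation}
Equality holds for $f_0(z):=g_0\big((\sum_jz_j^2)^{1/2}\big)$, which is
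entire because $g_0$ is even. This function lies in $B_{\BB^m}$, since
$|\sum_jz_j^2|^{1/2}\le\|z\|_{\BB^m}^*$. To check the last inequality,
multiply $z$ by a unimodular number so that $\sum_jz_j^2\ge0$; this
changes neither side. Then, with $z=x+iy$, we have
$\sum_jz_j^2=|x|^2-|y|^2\le|x|^2\le(\|z\|^*_{\BB^m})^2$.

As $\pi^{m/2}/\Gamma(m/2)=(A_2/A_1)^p$, it follows from \eqref{E5.2} that
\eqref{E1.4} holds and that $f_0$ is extremal.\hfill$\Box$

\begin{remark}\label{R5}
The explicit values for $p=2$ are recovered as in \cite{G6}. Lupa\c{s}
\cite{L} proved that for $d\ge1$,
\[
\NN^2\left(\PP_n,L_{2,(1-u^2)^{d/2-1}}([-1,1])\right)
=\frac{(2n+d)\,\Gamma(n+d)}{2^{d-1}d\,\Gamma^2(d/2)\,n!}.
\]
By \eqref{E5.1}, $\NN^2(\PP_{n,m},L_{2,U}(\BB^m))$ is $A_1^2/2$ times this
number. Letting $n\to\iy$ and using \eqref{E1.3} and \eqref{E1.4}, we get
\[
\EE_2^2\left(B_{\BB^m},|t|^{2\la}\right)
=\frac{\Gamma(m/2)}{2^{d-1}\pi^{m/2}d\,\Gamma^2(d/2)}.
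\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD13} V. V. Arestov, M. V. Deikalova,
Nikol'skii inequality for algebraic polynomials on a multidimensional
Euclidean sphere, Trudy Inst. Mat. Mekh. UrO RAN \textbf{19} (2013),
no.~2, 34--47.

\bibitem{AD15} V. V. Arestov, M. V. Deikalova,
Nikol'skii inequality between the uniform norm and $L_q$-norm with
ultraspherical weight of algebraic polynomials on an interval,
Comput. Methods Funct. Theory \textbf{15} (2015), 689--708.

\bibitem{G1} M. I. Ganzburg,
Sharp constants of approximation theory. I. Multivariate
Bernstein--Nikolskii type inequalities, arXiv:1901.04400.

\bibitem{G2} M. I. Ganzburg,
Sharp constants of approximation theory. II. Invariance theorems and
certain multivariate inequalities of different metrics, arXiv:1901.04458.

\bibitem{G5} M. I. Ganzburg,
Sharp constants of approximation theory. V. An asymptotic equality
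related to polynomials with given Newton polyhedra, arXiv:2007.08439.

\bibitem{G6} M. I. Ganzburg,
Sharp constants of approximation theory. VI. Weighted polynomial
inequalities of different metrics on the multidimensional cube and ball,
arXiv:2103.09368.

\bibitem{Go21} D. V. Gorbachev,
Sharp Bernstein--Nikolskii inequalities for polynomials and entire
functions of exponential type, Chebyshevskii Sb. \textbf{22} (2021),
no.~5, 58--110; English version, arXiv:2609.32072.

\bibitem{Go26} D. V. Gorbachev,
A Bernstein--Ganzburg limit theorem for best weighted approximation,
arXiv:2607.02669.

\bibitem{GM18} D. V. Gorbachev, I. A. Martyanov,
On interrelation of Nikolskii constants for trigonometric polynomials and
entire functions of exponential type, Chebyshevskii Sb. \textbf{19}
(2018), no.~2, 80--89.

\bibitem{GM20} D. V. Gorbachev, I. A. Martyanov,
Bounds of the Nikol'skii polynomial constants in $L^p$ with Gegenbauer
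weight, Trudy Inst. Mat. Mekh. UrO RAN \textbf{26} (2020), no.~4,
126--137.

\bibitem{LL} E. Levin, D. Lubinsky,
$L_p$ Christoffel functions, $L_p$ universality, and Paley--Wiener
spaces, J. Anal. Math. \textbf{125} (2015), 243--283.

\bibitem{L} A. Lupa\c{s},
An inequality for polynomials, Univ. Beograd. Publ. Elektrotehn. Fak.
Ser. Mat. Fiz. No.~461--497 (1974), 241--243.

\bibitem{NW} R. J. Nessel, G. Wilmes,
Nikolskii-type inequalities for trigonometric polynomials and entire
functions of exponential type, J. Austral. Math. Soc. Ser. A \textbf{25}
(1978), 7--18.

\bibitem{SW} E. M. Stein, G. Weiss,
Introduction to Fourier Analysis on Euclidean Spaces,
Princeton Univ. Press, Princeton, NJ, 1971.

\bibitem{X} Y. Xu,
Generalized translation operator and approximation in several variables,
J. Comput. Appl. Math. \textbf{178} (2005), 489--512.

\end{thebibliography}
\end{document}
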